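\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\K}{\mathbb K}
\newcommand{\LD}{\mathsf{LieDer}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dM}{\mathrm d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{Cohomologies of nilpotent Lie algebras of bounded derived length and applications}
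\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the total cohomology of a nilpotent Lie algebra of dimension $n$ in characteristic zero has dimension at least $\theta^n$, where $\theta>1$ depends only on the derived length. The Lie algebra need not be graded and its nilpotency class is arbitrary. The dependence on the derived length cannot be removed. The same estimate holds with coefficients in any nonzero nilpotent representation of dimension $O(n)$, such as the adjoint representation. The proof rests on a structure theorem: when the derived length is bounded, there is an ideal of class at most $q$ and codimension $O(n/q^{\alpha})$, for some $\alpha>0$ and every $q$. As applications, we obtain exponential lower bounds for the cohomology of nilpotent $\LD$ pairs, and the toral rank inequality with $\theta$ in place of $2$.
\end{abstract}

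\tableofcontents

\section{Introduction}

The cohomology of a nilpotent Lie algebra $\g$ can seldom be computed, and a basic problem is to decide how small it can be. Let $n=\dim\g$ and let $b(\g)$ be the sum of the Betti numbers. Dixmier proved that $b(\g)\geq 2n$ (\cite{Dixmier}). Halperin's toral rank conjecture (\cite{Halperin}), applied to nilmanifolds, predicts that
\begin{equation}\label{eq:trc}
b(\g)\geq 2^{\dim\fz(\g)},
\end{equation}
where $\fz(\g)$ is the center. Deninger and Singhof bounded $b(\g)$ from below by a graded Euler characteristic (\cite{DS}). This gives \eqref{eq:trc} for $2$-step nilpotent Lie algebras (see also \cite{Tirao}), and a bound exponential in $n$ whenever $\g$ has a positive grading of bounded length. The limitations of this method are discussed in \cite{ACC}. The inequality \eqref{eq:trc} is also known when the center has small dimension or small codimension (\cite{CJ}), and for split metabelian Lie algebras (\cite{PT}). In commutative algebra, the corresponding inequality holds for free resolutions (\cite{Walker}) and, in characteristic $2$, for complexes over regular rings (\cite{VandeBogert}). It fails for complexes in characteristic $0$ (\cite{IW}).

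Derivations enter the problem at once. A nonzero nilpotent Lie algebra is obtained from an ideal of codimension one by adjoining a derivation, so it determines a $\LD$ pair in the sense of Tang, Fr\'egier and Sheng (\cite{TFS}). Outside degrees $0$ and $1$, the complex by which they control deformations and central extensions of the pair is the Chevalley--Eilenberg complex of the larger algebra. Adjoining a derivation may double the total cohomology, but it may also divide it by a large factor. What is needed is a bound for the accumulated loss after many such steps. Since a nilpotent Lie algebra need not admit any nontrivial grading, graded Euler characteristics are in general not available for this purpose.

We obtain such a bound in terms of the derived length. Our main result, Theorem \ref{thm:main}, implies that for every $t$ there is a constant $\theta_t>1$ such that
\begin{equation}\label{eq:main}
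b(\g)\geq\theta_t^{\,\dim\g}
\end{equation}
for all nilpotent Lie algebras $\g$ of derived length at most $t$. In particular, \eqref{eq:trc} holds for these algebras with the base $\theta_t$. Neither a grading nor a bound on the nilpotency class is assumed. We do not know of a published bound of this form even for metabelian Lie algebras. The strictly upper triangular matrices show that no constant works for all $t$.

Section \ref{sec:pairs} relates $\LD$ pairs to ideals and compares the cohomology of a nilpotent Lie algebra with that of an ideal. The loss in this comparison depends on the nilpotency class. In Section \ref{sec:many} we treat Lie algebras whose number of generators is proportional to their dimension. There we test a complex of free modules against line bundles on a product of projective lines, a construction due to Eisenbud and Schreyer (\cite{ES}). Their theory has been used to bound Betti numbers of graded modules by Erman (\cite{Erman}) and in the toral rank problem by Zoller (\cite{Zoller}). In Section \ref{sec:ideals} we construct large ideals of small class. In Section \ref{sec:main} these ideals allow us to remove the class from the comparison, and the main theorem follows by induction along the derived series. Section \ref{sec:appl} contains applications and examples.

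We do not prove the toral rank conjecture itself, and the constants $\theta_t$ which our argument produces are very close to $1$. It would be interesting to find the best ones. We also leave open whether $b(\g)$ grows faster than every polynomial in $\dim\g$ when the derived length is unrestricted.

\vspace{2mm}
Throughout, $\K$ is an algebraically closed field of characteristic $0$. Dimensions of cohomology groups are unchanged by field extensions, so our bounds for them hold over every field of characteristic $0$. All Lie algebras are finite-dimensional.

\section{$\LD$ pairs and cohomologies of ideals}\label{sec:pairs}

This section gives two inequalities, in opposite directions, between the total cohomology of a nilpotent Lie algebra and that of an ideal.

We write $\gamma_1\g=\g$ and $\gamma_{j+1}\g=[\g,\gamma_j\g]$ for the lower central series, and $\g^{(0)}=\g$ and $\g^{(j+1)}=[\g^{(j)},\g^{(j)}]$ for the derived series. Thus $\g$ has {\bf class} at most $q$ if $\gamma_{q+1}\g=0$, and {\bf derived length} at most $t$ if $\g^{(t)}=0$.

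\begin{defi}
A representation $M$ of a Lie algebra $\g$ is {\bf nilpotent} if it is finite-dimensional and every element of $\g$ acts on it nilpotently. Its {\bf total Betti number} is
$$b(\g,M)=\sum_i\dim H^i(\g;M).$$
For the trivial representation we put $b(\g)=b(\g,\K)$.
\end{defi}

We use two standard facts (see \cite{Knapp}). The first is Poincar\'e duality: if $\g$ is nilpotent of dimension $n$, then $H^i(\g;M)\cong H_{n-i}(\g;M)$. Hence $b(\g,M)$ can also be computed from the chain complex $C_*(\g;M)=\wedge^*\g\otimes M$. If $\g\neq0$ and $M\neq0$ are nilpotent, then $H_0(\g;M)$ and $H_n(\g;M)$ are nonzero by Engel's theorem, so that
\begin{equation}\label{eq:two}
b(\g,M)\geq2.
\end{equation}
The second is Shapiro's lemma. For an ideal $\h$ of $\g$ we have $U(\g)\otimes_{U(\h)}M\cong M\otimes U(\g/\h)$, and the map
\begin{equation}\label{eq:shapiro}
\iota:C_*(\h;M)\longrightarrow C_*\big(\g;M\otimes U(\g/\h)\big),\qquad \xi\longmapsto\xi\otimes1,
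\end{equation}
is a quasi-isomorphism. For a complex $C$, we denote by $H(C)$ the direct sum of all its homology groups.

\subsection{Adjoining a derivation}

Recall from \cite{TFS} that a $\LD$ pair $(\h,\varphi)$ consists of a Lie algebra $\h$ and a derivation $\varphi$ of it. A representation $(\rho,M,\varphi_M)$ of the pair consists of a representation $\rho$ of $\h$ on $M$ and an operator $\varphi_M$ such that $[\varphi_M,\rho(x)]=\rho(\varphi(x))$. This is the same as a representation of the Lie algebra
$$\h_\varphi=\K e\ltimes\h,\qquad [e,x]=\varphi(x).$$
To $F\in C^i(\h_\varphi;M)$ we attach the pair $(f,g)\in C^i(\h;M)\times C^{i-1}(\h;M)$, where $f$ is the restriction of $F$ and $g=-F(\cdot,\ldots,\cdot,e)$. Under this bijection the Chevalley--Eilenberg differential becomes
\begin{equation}\label{eq:cone}
(f,g)\longmapsto\big(\dM f,\ \dM g+(-1)^i\delta f\big),
\end{equation}
where $(\delta f)(x_1,\ldots,x_i)=\sum_jf(x_1,\ldots,\varphi(x_j),\ldots,x_i)-\varphi_Mf(x_1,\ldots,x_i)$. The complex $C^*_{\LD}(\h;M)$ of \cite{TFS} is the subcomplex obtained by omitting the two copies of $C^0(\h;M)$. Its cohomology therefore satisfies
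\begin{equation}\label{eq:lieder}
\sum_i\dim\cH^i_{\LD}(\h;M)\geq b(\h_\varphi,M)-2\dim M.
\end{equation}

\begin{lem}\label{lem:up}
Let $\h$ be an ideal of codimension $k$ in a nilpotent Lie algebra $\g$, and let $M$ be a nilpotent representation of $\g$. Then $b(\g,M)\leq2^k\,b(\h,M)$.
\end{lem}

\pf There is a chain of ideals from $\h$ to $\g$ in which each has codimension one in the next, so we may assume $k=1$. Then $\g=\h_\varphi$ for some $\varphi$. By \eqref{eq:cone}, the complex $C^*(\g;M)$ is an extension of $C^*(\h;M)$ by a shift of $C^*(\h;M)$. \qed

\subsection{Passing to an ideal}

\begin{pro}\label{pro:down}
Let $\g$ be a nilpotent Lie algebra of class at most $q$, where $q\geq1$, and let $M$ be a nilpotent representation of $\g$. Suppose that $\dim\g\leq N$ and $\dim M\leq N$ for an integer $N\geq 1$. If $0<\eta\leq1$ and $\h$ is an ideal of codimension at most $\eta N$, then
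$$b(\h,M)\leq\Big(\frac{9q}{\eta}\Big)^{\eta N}b(\g,M).$$
\end{pro}

\pf Put $k=\dim\g/\h$, $U=U(\g/\h)$ and $L=(q+1)N$. Filter $\g$ by the ideals $\gamma_j\g$, and give $\h$ and $\g/\h$ the induced filtrations. Filter $M$ by $M^0=M$ and $M^{j+1}=\g M^j$. Let $U^w\subset U$ be spanned by the products of elements of $\g/\h$ of total weight at least $w$. Choose an ordered basis of $\g/\h$ adapted to the filtration. By the Poincar\'e--Birkhoff--Witt theorem, the ordered monomials of weight at least $w$ form a basis of $U^w$. Hence
$$\gr U=U(\gr\g/\gr\h),\qquad \dim U/U^{L+1}\leq\binom{L+k}{k}.$$

Both complexes in \eqref{eq:shapiro} now carry decreasing filtrations $F^w$ by subcomplexes. The map $\gr\iota$ is the map \eqref{eq:shapiro} for the ideal $\gr\h$ of $\gr\g$ and the representation $\gr M$. It is thus a quasi-isomorphism in every weight, and so $\iota$ induces a quasi-isomorphism of the quotients by $F^{L+1}$. All weights in $C_*(\h;M)$ are at most $qN+N=L$, so $F^{L+1}C_*(\h;M)=0$. The quotient map of $C_*(\g;M\otimes U)$ by $F^{L+1}$ factors through $C_*(\g;M\otimes U/U^{L+1})$. We conclude that
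$$H_*(\h;M)\longrightarrow H_*(\g;M\otimes U/U^{L+1})$$
is injective. All composition factors of $U/U^{L+1}$ are trivial, and therefore
$$b(\h,M)\leq\binom{L+k}{k}\,b(\g,M).$$
Finally, put $x=\eta/(3q)$. Since $L+k\leq3qN$ and $k\leq\eta N$, we have
$$\binom{L+k}{k}\leq x^{-k}(1+x)^{L+k}\leq x^{-\eta N}\exp(\eta N)\leq\Big(\frac{9q}{\eta}\Big)^{\eta N}.$$
This gives the assertion. \qed

\section{Lie algebras with many generators}\label{sec:many}

Here we bound the total Betti number from below in terms of $d=\dim\g/[\g,\g]$. We first prove an inequality which involves an auxiliary polynomial, and then choose the polynomial. The derived length plays no role in this section.

\subsection{An inequality for the total Betti number}

\begin{pro}\label{pro:test}
Let $\g$ be a nilpotent Lie algebra and $M\neq0$ a nilpotent representation. Put $\fk=[\g,\g]$ and suppose that $d=\dim\g/\fk\geq2$. Let $D\geq d$ be an integer, and let $f$ be a real polynomial of degree $d-1$ all of whose roots are integers. Then
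\begin{equation}\label{eq:test}
b(\g,M)\sum_{j=1}^{D}|f(j)|\ \geq\ |f(0)|-2^d\,b(\fk,M)\sum_{j=D-d+1}^{D}|f(j)|.
\end{equation}
\end{pro}

\pf We may assume that $f(x)=\prod_{i=1}^{d-1}(x-r_i)$. Put $V=\g/\fk$ and let $R=U(V)$ be the symmetric algebra of $V$. We call the internal degree of a graded $R$-module its weight, with $V$ in weight one. Consider
$$X=C_*(\g;M\otimes R).$$
This is a bounded complex of finitely generated free $R$-modules, in general not graded. We have $X\otimes_R\K=C_*(\g;M)$, and $\dim H(X)=b(\fk,M)$ by \eqref{eq:shapiro}. A nonzero linear form on $M/\g M$ gives an $R$-linear chain map $\epsilon:X\to\K$. Choose $\xi\in X_0$ with $\epsilon(\xi)=1$. Being of degree $0$, it is a cycle.

\smallskip
{\it Step 1: a test complex.} On $Y=(\mathbb P^1)^{d-1}$ consider the line bundles
$$\mathcal L=\cO(1,\ldots,1),\qquad \mathcal E=\cO(r_1-1,\ldots,r_{d-1}-1).$$
If $(a_i:b_i)$ are coordinates on the $i$-th factor, the $d$ coefficients of the binary form $\prod_i(a_iu+b_iv)$ are linearly independent sections of $\mathcal L$ without a common zero. We identify their span with $V$. Fix a finite affine open cover of $Y$ and let $\cC_w$ be the alternating \v Cech complex of $\mathcal E\otimes\mathcal L^{w}$. Then $\cC=\bigoplus_{w\in\mathbb Z}\cC_w$ is a bounded complex of graded $R$-modules. The total cohomology of $\cO(m)$ on $\mathbb P^1$ has dimension $|m+1|$, so the K\"unneth formula gives
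$$\dim H(\cC_{-j})=|f(j)|.$$
The Koszul complex of sections without a common zero is an exact complex of vector bundles, and it stays exact on taking sections over an affine open set. Hence the total Koszul complex $\cC\otimes\wedge^*V$ is acyclic in every weight.

Let $P=\cC_{\geq-D}/\cC_{\geq0}$, a complex of graded $R$-modules with weights $-D,\ldots,-1$. Its homology is finite-dimensional, so it has a finite minimal graded free resolution $G\to P$. Here
$$G=R\otimes T,\qquad T\cong H(P\otimes\wedge^*V),$$
and the differential maps $G$ into $VG$.

We compute the components $T_w$ for $w\leq0$. The part of weight $w$ in $P\otimes\wedge^*V$ is $\bigoplus_{i=0}^dP_{w-i}\otimes\wedge^iV$. It is zero for $w<-D$. For $-D+d\leq w\leq-1$ it agrees with the part of weight $w$ in $\cC\otimes\wedge^*V$, so it is acyclic. The remaining negative weights involve only $P_{-D},\ldots,P_{-D+d-1}$. Thus
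\begin{equation}\label{eq:low}
\dim T_{<0}\leq2^d\sum_{j=D-d+1}^{D}|f(j)|.
\end{equation}
Since $D\geq d$, in weight $0$ there is an exact sequence of complexes
$$0\longrightarrow\cC_0\longrightarrow(\cC\otimes\wedge^*V)_0\longrightarrow(P\otimes\wedge^*V)_0\longrightarrow0.$$
Its middle term is acyclic, and so
\begin{equation}\label{eq:zero}
\dim T_0=|f(0)|.
\end{equation}

\smallskip
{\it Step 2: an upper bound.} As $X$ is a bounded complex of free modules, $X\otimes_RG\to X\otimes_RP$ is a quasi-isomorphism. Filter $P$ by weight. The subquotients are the complexes $\cC_{-j}$ for $1\leq j\leq D$, on which $V$ acts as zero, and $X\otimes_R\cC_{-j}=C_*(\g;M)\otimes\cC_{-j}$. Therefore
\begin{equation}\label{eq:upper}
\dim H(X\otimes_RG)\leq b(\g,M)\sum_{j=1}^D|f(j)|.
\end{equation}

\smallskip
{\it Step 3: a lower bound.} Put $G^{\leq w}=R\otimes T_{\leq w}$. By minimality the differential maps $G^{\leq w}$ into $G^{\leq w-1}$. So these are subcomplexes, and their successive quotients $R\otimes T_w$ have zero differential. In particular
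$$\dim H(X\otimes_RG^{\leq-1})\leq b(\fk,M)\dim T_{<0},$$
and there is an exact sequence
$$H(X\otimes_RG^{\leq0})\longrightarrow H(X)\otimes T_0\longrightarrow H(X\otimes_RG^{\leq-1}).$$
Let $T'$ be the space of those $\tau\in T_0$ for which $[\xi]\otimes\tau$ lifts to $H(X\otimes_RG^{\leq0})$. Its codimension in $T_0$ is at most $b(\fk,M)\dim T_{<0}$. The chain map
$$\epsilon\otimes1:X\otimes_RG\longrightarrow\K\otimes_RG=T$$
has a target with zero differential. It sends a lift of $[\xi]\otimes\tau$ to an element whose component in $T_0$ is $\tau$. The image of the resulting map $H(X\otimes_RG)\to T_0$ thus contains $T'$, whence
\begin{equation}\label{eq:lower}
\dim H(X\otimes_RG)\geq\dim T_0-b(\fk,M)\dim T_{<0}.
\end{equation}
Now \eqref{eq:test} follows from \eqref{eq:low}--\eqref{eq:lower}. \qed

\subsection{The choice of the polynomial}

The polynomial below combines consecutive integer roots with a Chebyshev polynomial. This device is familiar from discrete approximation theory, see for instance \cite{KLS}.

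\begin{lem}\label{lem:poly}
Let $A\geq1$. There is a constant $\theta>1$ with the following property. For every sufficiently large $d$ there are an integer $D\geq d$ and a real polynomial $f$ of degree $d-1$, all of whose roots are integers, such that $f(0)=1$ and
$$\sum_{j=1}^D|f(j)|\leq\frac12\,\theta^{-d},\qquad\sum_{j=D-d+1}^D|f(j)|\leq\frac12\,(2A)^{-d}.$$
\end{lem}

\pf Fix an integer $h\geq192A^2$, and put $k=h^3$ and $B=h^4$. Let $\mathsf T_k$ be the Chebyshev polynomial of degree $k$. It has $k$ real roots, is bounded by $1$ in absolute value on $[-1,1]$, and satisfies
$$\mathsf T_k\Big(\frac{B+1}{B-1}\Big)\geq\frac12\Big(\frac{\sqrt B+1}{\sqrt B-1}\Big)^k\geq\frac12\exp\big(2k/\sqrt B\big)=\frac12\exp(2h).$$
Hence the polynomial
$$\psi_0(x)=\mathsf T_k\Big(\frac{B+1-2x}{B-1}\Big)\Big/\,\mathsf T_k\Big(\frac{B+1}{B-1}\Big)$$
has $k$ real roots, takes the value $1$ at $0$, and satisfies $|x\psi_0(x)|\leq2h^4\exp(-2h)<1/6$ on $[1,B]$. Moving the roots slightly, we obtain $\psi(x)=\prod_{i=1}^k(1-x/x_i)$ with nonzero rational $x_i$ and
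$$|x\psi(x)|\leq1/6\qquad(1\leq x\leq B).$$
Let $Q$ be a common denominator of the $x_i$. None of these choices depends on $d$.

Let $m$ be the largest multiple of $Q$ with $m(k+1)\leq d/2-1$. For large $d$ we have $m\geq d/(3k)$. Put
$$u=d-1-m(k+1)\geq d/2,\qquad D=mB\geq dh/3\geq d,$$
and define
$$f(x)=\prod_{i=1}^m\Big(1-\frac xi\Big)\cdot\psi\Big(\frac xm\Big)^m\cdot\Big(1-\frac xD\Big)^u.$$
Then $f$ has degree $d-1$, its roots are integers, and $f(0)=1$. It vanishes at $1,\ldots,m$. For an integer $j$ with $m<j\leq D$, the first factor has absolute value $\binom{j-1}{m}\leq(3j/m)^m$. Consequently
$$|f(j)|\leq2^{-m}(1-j/D)^u\qquad(1\leq j\leq D).$$
The first sum in the statement is thus at most $dB\,2^{-d/(3k)}$. For large $d$ this is at most $\frac12\theta^{-d}$ with $\theta=2^{1/(4k)}$. The second sum is at most
$$d\,(d/D)^u\leq d\,(3/h)^{d/2}\leq d\,(8A)^{-d}\leq\tfrac12(2A)^{-d},$$
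as required. \qed

\begin{thm}\label{thm:many}
For every $A\geq1$ there is a constant $\vartheta(A)>1$ with the following property. Let $\g\neq0$ be a nilpotent Lie algebra, $M\neq0$ a nilpotent representation and $d=\dim\g/[\g,\g]$. If $b([\g,\g],M)\leq A^d$, then $b(\g,M)\geq\vartheta(A)^d$.
\end{thm}

\pf For large $d$, substitute the polynomial of Lemma \ref{lem:poly} in \eqref{eq:test}. The right hand side is at least $1/2$, so $b(\g,M)\geq\theta^d$. By \eqref{eq:two}, the finitely many remaining values of $d$ are covered by taking a constant closer to $1$. \qed

\section{Large ideals of small class}\label{sec:ideals}

For an ideal of codimension $\eta N$, the loss in Proposition \ref{pro:down} is negligible only if $\eta\log q$ is small. In this section we show that, for bounded derived length, the class can be made small at the price of a small codimension.

\begin{nota}
Let $\Omega$ be a representation of a Lie algebra and $\fu$ a subspace of that Lie algebra. We denote by $\fu^q\Omega$ the span of the vectors $y_1\cdots y_qv$ with $y_i\in\fu$ and $v\in\Omega$.
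\end{nota}

\subsection{Representations of a Lie algebra of bounded class}

\begin{lem}\label{lem:borel}
Let $\g$ be a nilpotent Lie algebra, $\fs$ an ideal and $\Omega$ a nilpotent representation of $\g$. If a subspace $\fu\subset\fs$ satisfies $\fu^q\Omega=0$, then so does some ideal of $\g$ which is contained in $\fs$ and has the same dimension as $\fu$.
\end{lem}

\pf The subspaces of $\fs$ of this dimension with this property form a nonempty closed subset of a Grassmannian. Denoting the representation by $\rho$, we have
$$\rho\big(\exp(\ad_x)y\big)=\exp(\rho(x))\,\rho(y)\exp(-\rho(x)).$$
So this subset is stable under the connected unipotent group $\exp(\ad\,\g)$. By Borel's theorem, a connected solvable group acting on a nonempty complete variety has a fixed point (\cite[Theorem 10.4]{Borel}). A fixed point is an ideal of $\g$. \qed\vspace{3mm}

The next proof uses the usual argument for generic stabilizers, as in \cite{DV}.

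\begin{lem}\label{lem:stab}
Let $\fs$ be a nilpotent Lie algebra of class at most $c$ and $W$ a nilpotent representation. There is an ideal $\fs'$ of $\fs$ of codimension at most $\dim W$ such that $(\fs')^{c+1}W=0$.
\end{lem}

\pf Choose $v\in W$ with $r=\dim\fs v$ maximal, and let $\fu=\{y\in\fs\mid yv=0\}$. This subspace has codimension $r\leq\dim W$. We claim that $\fu W\subset\fs v$. Let $x_1v,\ldots,x_rv$ be a basis of $\fs v$, and suppose that $yw\notin\fs v$ for some $y\in\fu$ and $w\in W$. For all but finitely many $\tau\in\K^*$ the vectors
$$x_1(v+\tau w),\ \ldots,\ x_r(v+\tau w),\ \tau^{-1}y(v+\tau w)=yw$$
are then linearly independent. This contradicts the maximality of $r$.

For $y\in\fu$ and $x\in\fs$ we have $y(xv)=[y,x]v$. Hence $\fu^{c+1}W\subset(\gamma_{c+1}\fs)v=0$, and Lemma \ref{lem:borel} replaces $\fu$ by an ideal. \qed\vspace{3mm}

Applied to a whole representation, this lemma costs too much codimension. We apply it to a thin subquotient and then propagate its conclusion.

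\begin{lem}\label{lem:half}
Let $\fs$ be a nilpotent Lie algebra of class at most $c$, where $c\geq1$. Let $\Omega$ be a representation with $\dim\Omega\leq N$ and $\fs^s\Omega=0$, where $s\geq24c^2$ is even. There is an ideal $\fs'$ of $\fs$ of codimension at most $68c^2N/s$ such that $(\fs')^{s/2}\Omega=0$.
\end{lem}

\pf Let $I$ be the augmentation ideal of $U(\fs)$, so that $I^s\Omega=0$. Put $a=c+1$ and $\lambda=c^2+8a\leq17c^2$. There are more than $s/(4\lambda)$ subquotients
$$I^{i\lambda}\Omega/I^{(i+1)\lambda}\Omega,\qquad0\leq i\leq s/(4\lambda),$$
and their dimensions add up to at most $N$. So there is an integer $0\leq j\leq s/4$ with
$$\dim I^j\Omega/I^{j+\lambda}\Omega\leq4\lambda N/s\leq68c^2N/s.$$
Let $\fs'$ be the ideal given by Lemma \ref{lem:stab} for this subquotient. Then $J=U(\fs)\fs'=\fs'U(\fs)$ is a two-sided ideal contained in $I$, and
\begin{equation}\label{eq:window}
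J^aI^j\Omega\subset I^{j+\lambda}\Omega.
\end{equation}

Let $y\in\fs'$ and $x_1,\ldots,x_r\in\fs$. Move $y$ to the right in the product $yx_1\cdots x_r$. Each resulting term is a product of some of the $x_i$, followed by an iterated bracket of $y$ with the others. That bracket lies in $\fs'$, and it vanishes if it involves $c$ or more of the $x_i$. Thus $JI^r\subset I^{r-c+1}J$ for $r\geq c-1$. Since $a(c-1)\leq c^2$, applying this $a$ times gives
$$J^aI^r\subset I^{r-c^2}J^a\qquad(r\geq c^2).$$
Together with \eqref{eq:window}, this shows that for all $i\geq j+c^2$,
$$J^aI^i\Omega\subset I^{i-j-c^2}J^aI^j\Omega\subset I^{i+8a}\Omega.$$
With $p=\lceil s/(8a)\rceil$ we obtain
$$J^{ap+j+c^2}\Omega\subset J^{ap}I^{j+c^2}\Omega\subset I^{8ap}\Omega=0.$$
Finally, $a+c^2\leq3c^2\leq s/8$, so $ap+j+c^2\leq s/8+a+s/4+c^2\leq s/2$. \qed

\begin{pro}\label{pro:short}
Let $\g$ be a nilpotent Lie algebra and $\Omega$ a nilpotent representation, both of dimension at most $N$. Let $\fs$ be an ideal of class at most $c$, where $c\geq1$. For every integer $q\geq1$ there is an ideal $\fs'\subset\fs$ of $\g$ such that
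$$(\fs')^q\Omega=0,\qquad\dim\fs/\fs'\leq68c^2N/q.$$
\end{pro}

\pf If $q<12c^2$, take $\fs'=0$. Otherwise choose $r\geq1$ with $\fs^{2^rq}\Omega=0$. Apply Lemma \ref{lem:half} with $s=2^rq,\,2^{r-1}q,\ldots,2q$ in turn, each time to the subalgebra produced by the previous step. We arrive at a subalgebra $\fu\subset\fs$ with $\fu^q\Omega=0$, of codimension at most
$$\sum_{i=1}^r\frac{68c^2N}{2^iq}\leq\frac{68c^2N}{q}.$$
Lemma \ref{lem:borel} replaces it by an ideal of $\g$. \qed

\subsection{Lie algebras of bounded derived length}

\begin{thm}\label{thm:ideal}
Let $t\geq1$ and $\alpha_t=3^{1-t}$. There is a constant $C_t$ with the following property. If $\g$ is a nilpotent Lie algebra of derived length at most $t$ and dimension at most $N$, then for every integer $q\geq1$ it has an ideal of class at most $q$ and codimension at most $C_tNq^{-\alpha_t}$.
\end{thm}

\pf We prove this by induction with $C_1=1$ and $C_t=2C_{t-1}+136$. For $t=1$ take $\g$ itself, and for $q=1$ take the zero ideal. Suppose that $t\geq2$ and $q\geq2$. Put $c=\lfloor q^{1/3}\rfloor$, so that $q^{1/3}/2\leq c\leq q/2$.

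The ideal $\fa=\g^{(t-1)}$ is abelian, and is therefore a nilpotent representation of $\g/\fa$. By induction, $\g/\fa$ has an ideal $\fs$ of class at most $c$ and codimension at most
$$C_{t-1}Nc^{-\alpha_{t-1}}\leq2C_{t-1}Nq^{-\alpha_t}.$$
By Proposition \ref{pro:short}, there is an ideal $\fs'\subset\fs$ of $\g/\fa$ with $(\fs')^{q-c}\fa=0$ and
$$\dim\fs/\fs'\leq\frac{68c^2N}{q-c}\leq136Nq^{-1/3}\leq136Nq^{-\alpha_t}.$$
The preimage $\h$ of $\fs'$ in $\g$ is an ideal of the required codimension. Since $\gamma_{c+1}\h\subset\fa$, we have $\gamma_{q+1}\h\subset(\fs')^{q-c}\fa=0$. \qed

\section{Exponential growth of cohomologies}\label{sec:main}

We first show that, for bounded derived length, passing to an ideal of small relative codimension changes the total Betti number by a factor with small exponential rate. The main theorem is then proved by induction.

\begin{thm}\label{thm:cont}
For every $t\geq1$ and $\sigma>0$ there is an $\varepsilon>0$ with the following property. Let $\g$ be a nilpotent Lie algebra of derived length at most $t$ and $M$ a nilpotent representation, both of dimension at most $N$, where $N\geq1$ is an integer. Then every ideal $\fk$ of codimension at most $\varepsilon N$ satisfies
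$$2^{-\varepsilon N}\,b(\g,M)\leq b(\fk,M)\leq\exp(\sigma N)\,b(\g,M).$$
\end{thm}

\pf The first inequality is Lemma \ref{lem:up}. For $i\geq0$, let $\h_i$ be the ideal given by Theorem \ref{thm:ideal} for $q=2^i$. For large $i$ its codimension is less than $1$, so $\h_i=\g$. The ideals $\g_i=\bigcap_{j\geq i}\h_j$ form an increasing chain which reaches $\g$. The ideal $\g_i$ has class at most $2^i$ and codimension at most $\eta_iN$, where
$$\eta_i=\frac{C_t\,2^{-i\alpha_t}}{1-2^{-\alpha_t}}.$$
As $\eta_i$ decreases geometrically, we can choose $r$, depending only on $t$ and $\sigma$, such that $\eta_r\leq1$ and
$$\eta_r\log2+\sum_{i\geq r}\eta_i\log\frac{9\cdot2^{i+1}}{\eta_i}\leq\frac\sigma2.$$
Then choose $0<\varepsilon\leq1$ with $\varepsilon\log(9\cdot2^r/\varepsilon)\leq\sigma/2$.

Apply Proposition \ref{pro:down} to each inclusion $\g_i\subset\g_{i+1}$ with $i\geq r$. This gives
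$$b(\g_r,M)\leq b(\g,M)\prod_{i\geq r}\Big(\frac{9\cdot2^{i+1}}{\eta_i}\Big)^{\eta_iN}.$$
The ideal $\fk\cap\g_r$ has codimension at most $\varepsilon N$ in $\g_r$, and at most $\eta_rN$ in $\fk$. By Lemma \ref{lem:up} and Proposition \ref{pro:down},
$$b(\fk,M)\leq2^{\eta_rN}\,b(\fk\cap\g_r,M)\leq2^{\eta_rN}\Big(\frac{9\cdot2^r}{\varepsilon}\Big)^{\varepsilon N}b(\g_r,M).$$
By the choice of $r$ and $\varepsilon$, the product of all these factors is at most $\exp(\sigma N)$. \qed

\begin{thm}\label{thm:main}
For all integers $t\geq1$ and $\kappa\geq1$ there is a constant $\theta(t,\kappa)>1$ with the following property. Let $\g$ be a nilpotent Lie algebra of dimension $n$ and derived length at most $t$, and let $M$ be a nilpotent representation with $0<\dim M\leq\kappa n$. Then
$$\sum_i\dim H^i(\g;M)\geq\theta(t,\kappa)^n.$$
\end{thm}

\pf Put $\fk=[\g,\g]$ and $d=\dim\g/\fk$. We use induction on $t$, for all $\kappa$ at once. If $t=1$, then $d=n$ and $b(\fk,M)=\dim M\leq(2\kappa)^d$, so Theorem \ref{thm:many} applies.

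Let $t\geq2$ and $\theta'=\theta(t-1,2\kappa)$. Define $\sigma>0$ by $\exp(\sigma\kappa)=(\theta')^{1/4}$, and let $\varepsilon$ be given by Theorem \ref{thm:cont}. After decreasing $\varepsilon$, we may assume that $\varepsilon\kappa\leq1/2$. Put $N=\kappa n$.

Suppose first that $d\leq\varepsilon N$. Then $\dim\fk\geq n/2$, and so $\dim M\leq2\kappa\dim\fk$. The derived length of $\fk$ is at most $t-1$. Theorem \ref{thm:cont} and the induction hypothesis give
$$b(\g,M)\geq\exp(-\sigma N)\,b(\fk,M)\geq(\theta')^{-n/4}(\theta')^{n/2}=(\theta')^{n/4}.$$

Suppose next that $d>\varepsilon N$. With $A=(4\kappa)^{1/(\varepsilon\kappa)}$ we have
$$b(\fk,M)\leq2^n\dim M\leq(4\kappa)^n\leq A^d.$$
Theorem \ref{thm:many} gives $b(\g,M)\geq\vartheta(A)^d\geq\vartheta(A)^{\varepsilon\kappa n}$.

Thus we may take $\theta(t,\kappa)=\min\{(\theta')^{1/4},\vartheta(A)^{\varepsilon\kappa}\}$. \qed

\section{Applications}\label{sec:appl}

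We now put $\theta_t=\theta(t,1)$. Theorem \ref{thm:main} gives \eqref{eq:main}, and also the bound $b(\g,\g)\geq\theta_t^{\,\dim\g}$ for the cohomology which governs the deformations of a nonzero $\g$.

\subsection{$\LD$ pairs and the toral rank problem}

\begin{cor}
Let $(\g,\varphi)$ be a $\LD$ pair in which $\g$ is nilpotent of dimension $n$ and derived length at most $t$, and $\varphi$ is nilpotent. Let $(\rho,M,\varphi_M)$ be a representation of the pair such that $\rho$ and $\varphi_M$ are nilpotent and $0<\dim M\leq\kappa n$. Then
$$\sum_i\dim\cH^i_{\LD}(\g;M)\geq\theta(t+1,\kappa)^{n+1}-2\dim M.$$
In particular, this applies with $\kappa=1$ to the adjoint representation $(\ad,\g,\varphi)$ and to the trivial representation $(0,\K,0)$.
\end{cor}

\pf The Lie algebra $\g_\varphi$ has derived length at most $t+1$. By Lie's theorem, the elements which act nilpotently in a given representation of it form a subspace. Hence $\g_\varphi$ is nilpotent and $M$ is a nilpotent representation of it. Now combine Theorem \ref{thm:main} with \eqref{eq:lieder}. \qed

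\begin{cor}
Let $\g$ be a nilpotent Lie algebra of derived length at most $t$. Then
$$b(\g)\geq\theta_t^{\,\dim\fz(\g)},$$
and $\g$ satisfies \eqref{eq:trc} if $\dim\fz(\g)\leq(\log_2\theta_t)\dim\g$. Moreover, a compact nilmanifold of dimension $n$ whose Lie algebra has derived length at most $t$ has total rational Betti number at least $\theta_t^n$.
\end{cor}

\pf The first two assertions follow from \eqref{eq:main}. For the last one, use Nomizu's theorem that the real cohomology of a compact nilmanifold is that of its Lie algebra (\cite{Nomizu}). \qed\vspace{3mm}

For metabelian Lie algebras with few generators, the trivial upper bound $2^n$ is nearly attained.

\begin{cor}
For every $\sigma>0$ there is an $\varepsilon>0$ such that every nilpotent metabelian Lie algebra $\g$ of dimension $n$ with $\dim\g/[\g,\g]\leq\varepsilon n$ satisfies $b(\g)\geq2^{(1-\sigma)n}$.
\end{cor}

\pf Apply Theorem \ref{thm:cont} with $t=2$, $N=n$, $M=\K$ and $\fk=[\g,\g]$, and with $\frac12\sigma\log2$ in place of $\sigma$. We may assume $\varepsilon\leq\sigma/2$. As $\fk$ is abelian, $b(\fk)=2^{\dim\fk}\geq2^{(1-\sigma/2)n}$, and the assertion follows. \qed

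\subsection{Two examples}

\begin{ex}
The dependence on $t$ is necessary. The Lie algebra of strictly upper triangular matrices of size $m=2^t$ has derived length $t$ and dimension $m(m-1)/2$. By Kostant's theorem (\cite{Kostant}), its total Betti number is the order $m!$ of the Weyl group. Any constant in \eqref{eq:main} therefore satisfies
$$\log_2\theta_t\leq\frac{2t}{2^t-1}.$$
\end{ex}

\begin{ex}
For $2$-step nilpotent Lie algebras, evaluating the graded Euler characteristic of \cite{DS} at a primitive cube root of unity gives $b(\g)\geq3^{n/2}$. Metabelian Lie algebras of large class can have much smaller cohomology. Let $\Omega=\K[y]/(y^{2d+1})$, and let $V$ be spanned by the operators of multiplication by $y,\ldots,y^d$. Then $\g=V\ltimes\Omega$ is nilpotent and metabelian of dimension $3d+1$, and
$$b(\g)=\sum_{j=0}^{2d+1}b(V,\wedge^j\Omega).$$
Division by the Vandermonde determinant identifies $\wedge^j\Omega$ with the ring of symmetric polynomials in $j$ variables modulo the $j$ complete symmetric polynomials of degrees $2d+2-j,\ldots,2d+1$. The operator $y^i$ acts as the $i$-th power sum. For $j\leq d$, the module $\wedge^j\Omega$ is therefore a finite-dimensional quotient of the polynomial ring $U(V)$ by $d$ weighted homogeneous elements of positive degree. These form a regular sequence, so $b(V,\wedge^j\Omega)=2^d$. The same holds for $j>d$, because $\wedge^j\Omega$ is dual to $\wedge^{2d+1-j}\Omega$. Thus $b(\g)=(2d+2)\,2^d$, and any constant in \eqref{eq:main} satisfies $\theta_2\leq2^{1/3}$.
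\end{ex}

\begin{thebibliography}{99}

\bibitem{ACC}
G. Ames, L. Cagliero and M. Cruz, Some remarks on graded nilpotent Lie algebras and the Toral Rank Conjecture, arXiv:1208.6588.

\bibitem{Borel}
A. Borel, \emph{Linear Algebraic Groups}, second edition, Graduate Texts in Mathematics 126, Springer, New York, 1991.

\bibitem{CJ}
G. Cairns and B. Jessup, New bounds on the Betti numbers of nilpotent Lie algebras, \emph{Comm. Algebra} 25 (1997), 415-430.

\bibitem{DS}
Ch. Deninger and W. Singhof, On the cohomology of nilpotent Lie algebras, \emph{Bull. Soc. Math. France} 116 (1988), no. 1, 3-14.

\bibitem{Dixmier}
J. Dixmier, Cohomologie des alg\`ebres de Lie nilpotentes, \emph{Acta Sci. Math. (Szeged)} 16 (1955), 246-250.

\bibitem{DV}
M. Duflo and M. Vergne, Une propri\'et\'e de la repr\'esentation coadjointe d'une alg\`ebre de Lie, \emph{C. R. Acad. Sci. Paris S\'er. A} 268 (1969), 583-585.

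\bibitem{ES}
D. Eisenbud and F.-O. Schreyer, Betti numbers of graded modules and cohomology of vector bundles, \emph{J. Amer. Math. Soc.} 22 (2009), 859-888.

\bibitem{Erman}
D. Erman, A special case of the Buchsbaum-Eisenbud-Horrocks rank conjecture, \emph{Math. Res. Lett.} 17 (2010), 1079-1089.

\bibitem{Halperin}
S. Halperin, Rational homotopy and torus actions, in \emph{Aspects of Topology}, London Math. Soc. Lecture Note Ser. 93, Cambridge Univ. Press, 1985, 293-306.

\bibitem{IW}
S. B. Iyengar and M. E. Walker, Examples of finite free complexes of small rank and small homology, \emph{Acta Math.} 221 (2018), 143-158.

\bibitem{KLS}
J. Kahn, N. Linial and A. Samorodnitsky, Inclusion-exclusion: exact and approximate, \emph{Combinatorica} 16 (1996), 465-477.

\bibitem{Knapp}
A. W. Knapp, \emph{Lie Groups, Lie Algebras, and Cohomology}, Mathematical Notes 34, Princeton Univ. Press, 1988.

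\bibitem{Kostant}
B. Kostant, Lie algebra cohomology and the generalized Borel-Weil theorem, \emph{Ann. of Math. (2)} 74 (1961), 329-387.

\bibitem{Nomizu}
K. Nomizu, On the cohomology of compact homogeneous spaces of nilpotent Lie groups, \emph{Ann. of Math. (2)} 59 (1954), 531-538.

\bibitem{PT}
H. Pouseele and P. Tirao, Constructing Lie algebra homology classes, \emph{J. Algebra} 292 (2005), 585-591.

\bibitem{TFS}
R. Tang, Y. Fr\'egier and Y. Sheng, Cohomologies of a Lie algebra with a derivation and applications, \emph{J. Algebra} 534 (2019), 65-99.

\bibitem{Tirao}
P. Tirao, A refinement of the toral rank conjecture for 2-step nilpotent Lie algebras, \emph{Proc. Amer. Math. Soc.} 128 (2000), 2875-2878.

\bibitem{VandeBogert}
K. VandeBogert, Carlsson's conjecture and the generalized total rank conjecture in characteristic two, arXiv:2607.22844.

\bibitem{Walker}
M. E. Walker, Total Betti numbers of modules of finite projective dimension, \emph{Ann. of Math. (2)} 186 (2017), 641-646.

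\bibitem{Zoller}
L. Zoller, New bounds on the toral rank with application to cohomologically symplectic spaces, \emph{Transform. Groups} 25 (2020), 625-644.

\end{thebibliography}
\end{document}
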